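\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cl}{\operatorname{curl}}
\newcommand{\Om}{\Omega}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\bG}{\mathbf G}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Compressible Navier--Stokes Equations with Sublinear Bulk Viscosity on Multi-Connected Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
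\maketitle

\begin{abstract}
We study the planar isentropic compressible Navier--Stokes equations on a bounded multi-connected domain with Navier-slip boundary conditions. For large data with vacuum, we obtain a global strong solution with uniformly bounded density when the bulk viscosity grows at least like $\rho(\log\rho)^{-\alpha}$ for some $\alpha<1/2$. The proof rests on a new estimate of the effective viscous flux along a single particle path. We also determine the large time behaviour when the boundary vorticity vanishes. On a concentric annulus every solution converges to a steady rotation. On every other domain the velocity decays at the rate $t^{-1/4}$, and this rate is optimal.
\end{abstract}

\section{Introduction and main results}
Let $\Om\subset\mathbb R^2$ be a bounded smooth $k$-connected domain, $k\ge2$, with outer normal $n$ and tangent $\tau=(-n_2,n_1)$. The density $\rho$ and the velocity $u$ obey
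\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\mu\Delta u+\nabla\big((\mu+\lambda(\rho))\dv u\big),
\end{cases}
\end{equation}
where $P=\rho^\gamma$, and $\gamma>1$, $\mu>0$ are constants. We prescribe
\begin{equation}\label{BC}
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),\qquad u\cdot n=0,\quad \cl u=-Ku\cdot\tau\quad\text{on }\pO,
\end{equation}
with $\cl u=\partial_1u_2-\partial_2u_1$ and a smooth function $K\ge0$. The bulk viscosity $\lambda\ge0$ belongs to $C^1[0,\infty)\cap C^\infty(0,\infty)$. Writing $\nu=2\mu+\lambda$, we assume that for some $b,c_0>0$,
\begin{equation}\label{H}
0\le s\lambda'(s)\le b\,\nu(s)\quad(s\ge0),\qquad \lambda(s)\ge\frac{c_0\,s}{(\log s)^{\alpha}}\quad(s\ge2),\qquad 0\le\alpha<\frac12 .
\end{equation}
Examples are $\lambda=\rho^\beta$ with $\beta\ge1$, and $\lambda=\rho/\log^\alpha(e+\rho)$.

For $\lambda=\rho^\beta$, the large data theory began with Vaigant--Kazhikhov \cite{VK}, who required $\beta>3$. Huang--Li \cite{HL} reached $\beta>4/3$ on the torus, and this range was carried over to simply connected domains in \cite{FLL,FLW}. Our starting point is the paper of Fan--Jiang--Li \cite{FJL}. They proved global existence on multi-connected domains for $\beta>4/3$. When $K\not\equiv0$, they also proved a uniform density bound and exponential decay.

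Several recent works go further. Fan--Jiang--Li--L\"u \cite{FJLL1,FJLL2} allow $\lambda\gtrsim\rho(\log\rho)^{a}$ with $a>1/2$, hence all $\beta>1$. The paper \cite{FJLL1}, which treats \eqref{NS}--\eqref{BC} on domains with holes, is the closest to ours. The law $\lambda=\rho$ was settled on the torus by Fan--Huang--Lei \cite{FHL} and in the plane by Li--Liang--Ye \cite{LLY}. For the heat-conducting system, a different model, Lei--Song \cite{LS} treat certain laws of the form $\rho(1+\rho)^{-\varepsilon}/\log\log(e^e+\rho)$. For \eqref{NS}, we know of no result for arbitrary data below linear growth, nor of one for $\lambda=\rho$ in a general bounded domain. The uniform bound and the large time behaviour for $K\equiv0$ are left open in both \cite{FJL} and \cite{FJLL1}.

We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$, $\int f$ for the integral over $\Om$, and $\hat f$ for the mean value. We also set $\dot f=f_t+u\cdot\nabla f$, $v^\perp=(-v_2,v_1)$ and $\nabla^\perp f=(\nabla f)^\perp$. A field $v$ is \emph{tangent} if $v\cdot n=0$ on $\pO$. The mean density $\hat\rho=\hat\rho_0$ is assumed positive. The space
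\[
\HH=\{h\text{ tangent}:\ \dv h=\cl h=0\}
\]
has dimension $k-1$. Its elements are smooth on $\overline\Om$ and analytic in $\Om$. Put $\Pi(s)=s^\gamma/(\gamma-1)$. For $h\in\HH$, define $\rho_h$ and the constant $C_h$ by
\begin{equation}\label{rhoh}
\Pi'(\rho_h)=\big(C_h-\tfrac12|h|^2\big)_+,\qquad \int\rho_h=\int\rho_0 .
\end{equation}

We first extend the classification of steady states in \cite[Theorem 1.1]{FJL} to densities with vacuum.

\begin{theorem}\label{T1}
Let $0\le\rho\in L^\infty$ and $u\in H^1$ form a steady weak solution with mean density $\hat\rho$. If $K\equiv0$ and $\Om$ is a concentric annulus, then $(\rho,u)=(\rho_h,h)$ for some $h\in\HH$. In all other cases $(\rho,u)=(\hat\rho,0)$.
\end{theorem}

The main result concerns global solvability.

\begin{theorem}\label{T2}
Assume \eqref{H} and $K\ge0$. Let $0\le\rho_0\in W^{1,q}$ with $q>2$, and let $u_0\in H^1$ be tangent. Then \eqref{NS}--\eqref{BC} has a unique global strong solution. For every $T<\infty$,
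\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];W^{1,q}),\quad \rho_t\in L^\infty(0,T;L^2),\quad\rho u\in C([0,T];L^2),\\
u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap L^{1+1/q}(0,T;W^{2,q}),\quad \sqrt\rho\,u_t\in L^2(0,T;L^2),\\
\sqrt t\,u\in L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,q}),\quad \sqrt t\,u_t\in L^2(0,T;H^1).
\end{cases}
\end{equation}
Moreover
\begin{equation}\label{unif}
\sup_{t\ge0}\big(\|\rho(t)\|_\infty+\|u(t)\|_{H^1}\big)\le\mathbf C,
\end{equation}
where $\mathbf C$ depends only on $\Om,K,\mu,\gamma,\alpha,b,c_0,\hat\rho$ and on upper bounds for $\lambda(1)$, $\|\rho_0\|_\infty$, $\|u_0\|_{H^1}$.
\end{theorem}

The last result describes the large time behaviour for every $K\ge0$.

\begin{theorem}\label{T3}
Let $(\rho,u)$ be the solution of Theorem \ref{T2}, $1\le p<\infty$, and $t\ge1$. The constants below may depend on $p$ and on the solution.

$\mathrm{a).}$ If $K\not\equiv0$, then
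\begin{equation}\label{exp}
\|\rho(t)-\hat\rho\|_p+\|u(t)\|_{W^{1,p}}\le Ce^{-ct}.
\end{equation}

$\mathrm{b).}$ If $K\equiv0$ and $\Om$ is a concentric annulus, there is $h\in\HH$ such that $(\rho,u)(t)\to(\rho_h,h)$ in $L^p\times W^{1,p}$ as $t\to\infty$.

$\mathrm{c).}$ If $K\equiv0$ and $\Om$ is any other domain, then
\begin{equation}\label{alg}
\|u(t)\|_{H^1}\le Ct^{-1/4},\qquad\|\rho(t)-\hat\rho\|_2\le Ct^{-1/2}.
\end{equation}
Either \eqref{exp} holds, or $\|u(t)\|_2\ge ct^{-1/4}$ for all large $t$. The second alternative occurs for $\rho_0=\hat\rho$ and every sufficiently small nonzero $u_0\in\HH$.
\end{theorem}

\begin{remark}
A flux estimate with no logarithmic loss would lead, through the summation in Section \ref{S6}, to the condition $\int^\infty\lambda(s)s^{-2}\,\mathrm ds=\infty$, that is, to $\alpha\le1$. We do not reach this range. Global solvability for a fixed $\beta<1$ and all data also remains open.
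\end{remark}

Two points of the analysis deserve comment.

\textit{1. The flux along one particle path.} Let $R$ bound the density and let $F$ be the effective viscous flux. In \cite{FJLL1,FJLL2,FHL} the density is controlled through $\|F\|_\infty$, and the estimates carry a factor $R\log R$. But the density of a particle $X(t)$ only depends on $\int F(X(t),t)\dt$. We split $F$ into dyadic spatial scales. At each scale we subtract the time derivative of the momentum carried by the modes of the viscous operator that relax quickly at that scale. This is a normal form in the spirit of Shatah \cite{Sh}, arranged as a paraproduct. About $\log R$ scales matter, and their errors are almost orthogonal. The factor $R\log R$ thus becomes $R(\log R)^{1/2}(\log\log R)^2$.

\textit{2. Slow harmonic modes.} If $K\equiv0$, viscosity does not act on $\HH$. A field $h\in\HH$ is damped only because it transports the density $\rho_h$ across its own level lines. This dissipates energy at a rate comparable to $\|h\cdot\nabla|h|^2\|_2^2$, which has degree six in $h$ and produces the exponent $1/4$.

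Section \ref{S2} collects some tools and Section \ref{S3} treats the stationary system. Energy-type estimates are derived in Section \ref{S4}, and the estimate along particle paths in Section \ref{S5}. Sections \ref{S6} and \ref{S7} prove Theorems \ref{T2} and \ref{T3}.

\section{Elementary tools}\label{S2}
We extend $n,\tau,K$ smoothly to $\overline\Om$. Let $\Psi[m]$ be the mean-zero function with $\int\nabla\Psi[m]\cdot\nabla f=\int m\cdot\nabla f$ for all $f$. The following facts are known. For a) and d) see \cite[Lemmas 3.2, 3.4, 4.8]{FJL}; part b) is standard elliptic theory, and \eqref{BW} is the scaled form of \cite{BW}.

\begin{lemma}\label{known}
Let $1<p<\infty$, and let $\rho\ge0$ have mean $\hat\rho$ and bounded $L^\gamma$ norm.

$\mathrm{a).}$ Tangent fields satisfy $\|v\|_{W^{1,p}}\le C_p(\|\dv v\|_p+\|\cl v\|_p+\|v\|_p)$ and
\begin{equation}\label{coer}
\|v\|_{H^1}\le C\big(\|\dv v\|_2+\|\cl v\|_2+\|\sqrt\rho\,v\|_2\big).
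\end{equation}
If $K\not\equiv0$, the last term may be replaced by $(\int_\pO K|v|^2)^{1/2}$.

$\mathrm{b).}$ $\|\Psi[m]\|_{W^{1,p}}\le C_p\|m\|_p$. If $m=\nabla G+\mu\nabla^\perp H$ and $H|_\pO=0$, then $\|\nabla G\|_p+\|\nabla H\|_p\le C_p\|m\|_p$.

$\mathrm{c).}$ For $p\ge2$ and $0<2s_1\le s_0\le1$,
\begin{gather}
\|f\|_p\le C\sqrt p\,\|f\|_2^{2/p}\|f\|_{H^1}^{1-2/p},\label{GN}\\
\|f\|_\infty\le C\big(s_0^{-1}\|f\|_2+\log^{1/2}(s_0/s_1)\|\nabla f\|_2+s_1^{1/2}\|\nabla f\|_4\big).\label{BW}
\end{gather}

$\mathrm{d).}$ The Neumann function $N$ of $\Om$ satisfies $|\nabla^iN(x,y)|\le C|x-y|^{-i}$ for $i=1,2$.
\end{lemma}

For a tangent velocity $u$ put $d=\dv u$ and $(M\xi)_j=d\,\xi_j-\xi_i\partial_ju_i$. The operator $\mathcal D=\partial_t+u\cdot\nabla+d$ satisfies
\begin{equation}\label{D}
\mathcal D(\rho v)=\rho\dot v,\qquad\mathcal D\nabla f=\nabla\dot f+M\nabla f,\qquad\ddt\int f=\int\mathcal Df .
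\end{equation}
For a pair $\bG=(G,H)$ define
\[
\T(v;\bG)=\int v\cdot\big(M\nabla G+\mu(M\nabla H)^\perp\big).
\]

\begin{lemma}\label{wente}
If $u,v$ are tangent and $H|_\pO=0$, then $|\T(v;\bG)|\le C\|u\|_{H^1}\|v\|_{H^1}\|\nabla\bG\|_2$.
\end{lemma}
\begin{proof}
Write $\{f,g\}=\partial_1f\partial_2g-\partial_2f\partial_1g$, so that $M\nabla G=(\{G,u_2\},-\{G,u_1\})$. We may assume $\hat G=0$. By \cite{CLMS}, $|\int_{\mathbb R^2}f_1\{f_2,f_3\}|\le C\prod_i\|\nabla f_i\|_2$. The same bound, with $H^1$ norms, holds on $\Om$ if one $f_i$ vanishes on $\pO$: extend that function by zero and the others in $H^1$. This handles $H$.

For $G$, note that $u-(u\cdot\tau)\tau$ and $v-(v\cdot\tau)\tau$ vanish on $\pO$. The only term left is $\int(u\cdot\tau)(v\cdot\tau)(\tau_1\{G,\tau_2\}-\tau_2\{G,\tau_1\})$, which is at most $C\|u\|_4\|v\|_4\|\nabla G\|_2$.
\end{proof}

The next lemma is the classical Rademacher--Menshov argument.

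\begin{lemma}\label{RM}
Let $T$ be bilinear with $|T(x,y)|\le\|x\|\|y\|$. Suppose that, for each interval $I\subset\{1,\dots,m\}$, $\|\sum_Ix_j\|^2\le\sum_Ip_j$ and $\|\sum_Iy_j\|^2\le\sum_Iq_j$. Then
\[
\Big|\sum_{i\le j}T(x_j,y_i)\Big|\le C\log(2m)\Big(\sum p_j\Big)^{1/2}\Big(\sum q_j\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Group the pairs $i<j$ by the smallest dyadic interval containing both. Then $i$ runs over its left half and $j$ over its right half. By the Cauchy--Schwarz inequality, each dyadic generation contributes at most $(\sum p_j\sum q_j)^{1/2}$. So does the diagonal.
\end{proof}

\section{Stationary systems with vacuum}\label{S3}
For later use we classify all motions without dissipation, steady or not.

\begin{lemma}\label{rigid}
$\mathrm{a).}$ If $0\ne h\in\HH$ and $h\cdot\nabla|h|^2\equiv0$, then $\Om$ is a concentric annulus and $h$ is a multiple of $(x-x_0)^\perp/|x-x_0|^2$, where $x_0$ is the centre.

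$\mathrm{b).}$ Let $h:\mathbb R\to\HH$ be bounded and Lipschitz, and let $\rho\in C(\mathbb R;L^2)$ be bounded and nonnegative, with mean $\hat\rho$. Suppose that
\[
\rho_t+h\cdot\nabla\rho=0,\qquad\rho\big(h_t+\tfrac12\nabla|h|^2\big)+\nabla P=0\qquad\text{in }\Om\times\mathbb R .
\]
Then $h$ is independent of $t$, $h\cdot\nabla|h|^2\equiv0$, and $\rho=\rho_h$.
\end{lemma}
\begin{proof}
a). The function $f=h_1-ih_2$ is holomorphic, and $h\cdot\nabla|h|^2=2|f|^4\operatorname{Re}(f'/f^2)$. Hence $(1/f)'$ is an imaginary constant. A nonzero constant field is not tangent, so $f=ic/(z-z_0)$ with $c$ real. Tangency forces every boundary component to be a circle centred at $z_0$.

b). The pressure is Lipschitz in $x$. It is then Lipschitz in $(x,t)$, because it is carried by the flow of $h$. Testing with $e\in\HH$ gives $\int\rho h_t\cdot e=-\frac12\int\rho e\cdot\nabla|h|^2$. The Gram matrix of $\HH$ in $L^2(\rho\,\mathrm dx)$ is invertible by \eqref{coer}, and $(\int\rho f)'=\int\rho h\cdot\nabla f$ for fixed smooth $f$. Therefore $h$ is $C^2$ in time.

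Put $g=h_t+\frac12\nabla|h|^2$. In the open set $\{\rho>0\}$ we have $\nabla\Pi'(\rho)=-g$ and $\partial_t\Pi'(\rho)=h\cdot g$. So $g_t+\nabla(h\cdot g)=0$ there, which reads
\[
h_{tt}+\nabla(h\cdot h_t+h\cdot g)=0 .
\]
By analyticity this holds in all of $\Om$ at each time. Since $\HH$ is orthogonal to gradients, $h_{tt}=0$, and boundedness gives $h_t=0$. Then $h\cdot\nabla|h|^2$ is constant with mean zero, so it vanishes.

If $h=0$, then $\rho=\hat\rho$. Otherwise a) applies, and $\nabla P=-\frac12\rho\nabla|h|^2$ shows that $P$ is radial and nondecreasing. Thus $\{\rho>0\}$ is connected, and $\Pi'(\rho)+\frac12|h|^2$ is constant on it. This is \eqref{rhoh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The renormalized continuity equation gives $\int P\dv u=0$. Testing the momentum equation with $u$ yields $u\in\HH$ and $\int_\pO K|u|^2=0$. If $K\not\equiv0$, then $u=0$ by Lemma \ref{known}. Now apply Lemma \ref{rigid}.
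\end{proof}

\section{A priori estimates}\label{S4}
For $0<\rho_0\in H^2$ and $u_0\in H^2$ satisfying the boundary conditions, the classical local theory \cite{Sol,SS} (see also \cite[Lemma 5.1]{FJL}) gives a unique solution with
\[
0<\rho\in C_tH^2,\qquad u\in C_tH^2\cap L^2_tH^3,\qquad u_t\in L^2_tH^1 .
\]
Its life span is bounded below in terms of the $H^2$ norms of the data and $\inf\rho_0$. We call such solutions \emph{regular}.

In this section and the next, $(\rho,u)$ is regular on $[0,T]$, and
\[
\rho\le R\ \text{ on }\Om\times[0,T],\qquad\ell=\log R,\qquad\varrho(t)=\|\rho(t)\|_\infty .
\]
Constants $c,C$, including those in exponents, depend only on the quantities listed in Theorem \ref{T2}. We take $R$ larger than such a constant whenever needed. By \eqref{H},
\begin{equation}\label{doub}
\nu(s)\le\nu(s')\le(s'/s)^b\nu(s)\qquad(0<s\le s').
\end{equation}
Set $\omega=\cl u$, $F=\nu d-P$, $\theta(s)=\int_1^s\nu(r)r^{-1}\mathrm dr$ and $\omega_K=-Ku\cdot\tau$. Then $\omega-\omega_K$ vanishes on $\pO$, and
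\begin{equation}\label{eqs}
\rho\dot u=\nabla F+\mu\nabla^\perp\omega,\qquad(\partial_t+u\cdot\nabla)\theta(\rho)+P=-F .
\end{equation}
We also put
\[
\mathfrak a(v,z)=\int(\nu\dv v\dv z+\mu\cl v\cl z),\qquad A^2=\mathfrak a(u,u)+\mu\int_\pO K|u|^2,\qquad B^2=\int\rho|\dot u|^2 .
\]
The energy $E=\int(\frac12\rho|u|^2+\Pi(\rho)-\Pi(\hat\rho))$ satisfies $E'=-A^2$. With \eqref{coer} this gives
\begin{equation}\label{energy}
\int(\rho|u|^2+P)+\int_0^TA^2\dt\le C,\qquad\|u\|_{H^1}\le C(1+A).
\end{equation}

\subsection{Moments of the density}
We use the momentum potential of \cite{VK}. The commutator is handled without Green's functions, as in \cite{FJLL1}.

\begin{lemma}\label{moments}
For all $p<\infty$ and $\sigma>0$, we have $\sup_{[0,T]}\|\rho\|_p\le C_{p,\sigma}R^\sigma$.
\end{lemma}
\begin{proof}
Fix $\sigma$ and put $\vartheta=\max\{1/\gamma,1/2\}$. Take $p\ge b+2$ so large that $\sigma(1-\vartheta)(p-1)>b$. It suffices to show that $Y=1+\|\rho\|_{p+1}$ is at most $CR^{2\sigma}$.

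\textit{Step 1. A transport equation.} Let $\varphi=\Psi[\rho u]$. Then $\rho u=\nabla\varphi+\nabla^\perp\zeta$, where $\zeta$, and hence $\dot\zeta$, is constant on each component of $\pO$. By \eqref{D},
\[
\rho\dot u=\nabla\dot\varphi+\nabla^\perp\dot\zeta+Q,\qquad Q=M\nabla\varphi+(M\nabla\zeta)^\perp .
\]
We apply $\Psi$ and use \eqref{eqs} and $\int\dot\varphi=-\int d\varphi$. This gives
\[
(\partial_t+u\cdot\nabla)(\theta(\rho)+\varphi)+P=f:=-\hat F-\widehat{d\varphi}+\mu\Psi[\nabla^\perp\omega_K]-\Psi[Q].
\]
Let $s=2(p+1)/(p+3)$. By Sobolev embedding and Lemma \ref{known},
\[
\|\varphi\|_{p+1}\le C\|\rho u\|_s\le CY^{1/2},\qquad\|\Psi[Q]\|_{p+1}\le C\|Q\|_s\le C\|\nabla u\|_2\|\rho u\|_{p+1}.
\]
H\"older's inequality with $u\in L^{2(p+1)\ell}$, together with \eqref{GN}, gives $\|\rho u\|_{p+1}\le C\sqrt\ell\,Y\|u\|_{H^1}$. Also $|\hat F|\le C(1+A^2\|\nu\|_1)$, and $\|\nu\|_1\le C\nu(Y)$ by \eqref{doub}. Hence
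\begin{equation}\label{f1}
|f|\le f_1+CA^2\nu(Y),\qquad\|f_1\|_{p+1}\le C\sqrt\ell\,(1+A^2)Y .
\end{equation}

\textit{Step 2. A modified density.} Let $\Gamma$ be the function $\theta^{-1}$ truncated to take values in $[1,2R]$. Put $\tilde\rho=\Gamma(\theta(\rho)+\varphi)$ and $y=1+\int\rho\tilde\rho^p$. Where $1<\tilde\rho<2R$ we have $\Gamma'=\tilde\rho/\nu(\tilde\rho)\in[cR^{-b},C\ell^\alpha]$, and elsewhere $\Gamma'=0$. Thus
\begin{equation}\label{til}
|\tilde\rho-\max\{\rho,1\}|\le C_1\ell^\alpha|\varphi| .
\end{equation}
It follows that $y\le CY^{p+1}+\ell^C$ and $Y^{p+1}\le Cy+\ell^C$.

\textit{Step 3. Growth of $y$.} Consider a time at which $y\ge R^{\sigma(p+1)}$. Then $y\asymp Y^{p+1}$ and $\|\tilde\rho\|_{p+1}\le CY$. We have
\[
y'=p\int\rho\tilde\rho^{p-1}\Gamma'\,(f-P).
\]
By \eqref{doub}, $\nu(Y)\tilde\rho^p/\nu(\tilde\rho)\le\tilde\rho^p+Y^p$. So the last term in \eqref{f1} contributes at most $CA^2y$. If $A\ge1$, then $f_1$ contributes at most $C\ell^{\alpha+1/2}A^2y$ by H\"older's inequality.

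If $A\le1$, we use $f_1-P\le f_11_{\{2f_1>P\}}-P/2$. On the set $\{2f_1>P\}$, the density $\tilde\rho$ is at most $1+(2f_1)^{1/\gamma}+C_1\ell^\alpha|\varphi|$, whose $L^{p+1}$ norm is at most $\ell^CY^\vartheta$. So the positive part contributes at most $\ell^CY^{2+\vartheta(p-1)}$. On the set $\{\rho\ge2,\ C_1\ell^\alpha|\varphi|<\rho/2\}$, \eqref{til} gives $\rho/2<\tilde\rho<3\rho/2$. Its complement carries at most $\ell^CY^{(p+1)/2}$ of the integral $\int\rho^{p+1}$. So the negative part is at least $cR^{-b}Y^{p+1}$ in size, and it dominates by the choice of $p$.

Hence $y'\le C\ell^{\alpha+1/2}A^2y$ whenever $y\ge R^{\sigma(p+1)}$. Since $y(0)\le C$ and $\alpha+1/2<1$, \eqref{energy} gives
\[
y\le CR^{\sigma(p+1)}\exp(C\ell^{\alpha+1/2})\le CR^{2\sigma(p+1)} .\qedhere
\]
\end{proof}

\subsection{Estimates for the acceleration}
Fix $\sigma=\frac12\min\{\gamma-1,1\}$. By Lemma \ref{moments} there is a number $\Lambda\le CR^\sigma$ with $\Lambda\ge1+\|\nu\|_4^2+\|P\|_4^2$ on $[0,T]$. Define
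\[
\E=\Lambda+\int\Big(\frac{F^2}\nu+\mu\omega^2\Big)+\mu\int_\pO K|u|^2,\qquad\G=\varrho^{1/2}B+\E .
\]
Then $\E\asymp\Lambda+A^2$. From \eqref{eqs} and Lemma \ref{known},
\begin{equation}\label{basic}
\|u\|_{H^1}^2+\|F\|_1\le C\E,\qquad\|F\|_2\le R^C\E^{1/2},\qquad\|F\|_{H^1}+\|\omega\|_{H^1}\le C\G .
\end{equation}

The next lemma contains estimates of Hoff's type \cite{Hoff}. The bound \eqref{H1} and the tangent correction of $\dot u$ appear in \cite{FJLL1}. We need \eqref{H2} with only one power of $R$.

\begin{lemma}\label{hoff}
There is a functional $\M\asymp B^2+\ell R\E^2$ such that
\begin{gather}
\|u\|_{W^{1,4}}^2\le C\sqrt{\ell\E}\,\G,\label{W14}\\
|\E'+2B^2|\le B^2+C\ell\varrho\,\E^2,\label{H1}\\
\M'+c\|\dot u\|_{H^1}^2\le C\ell R\,\E\M .\label{H2}
\end{gather}
Moreover $\log\E\le CR^2$ on $[0,T]$.
\end{lemma}
\begin{proof}
Let $\Xi=\E+\|(|F|+|\omega|)\nabla u\|_2$. Since $|d|\le C(|F|+P)$, Lemma \ref{known} gives $\|u\|_{W^{1,4}}^2\le C\Xi$. With $p=4+\ell$, \eqref{GN} and \eqref{basic} yield
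\[
\Xi\le\E+C\|(F,\omega)\|_p\|\nabla u\|_2^{1-4/p}\|\nabla u\|_4^{4/p}\le C\sqrt p\,(\E^{1/2}\G)^{1-2/p}\,\Xi^{2/p}.
\]
Therefore $\Xi\le C\sqrt{\ell\E}\,\G$, which proves \eqref{W14}.

Put $m=1+\rho\lambda'/\nu\in[1,1+b]$ and $e=md^2-\gamma Pd/\nu$. Direct calculation gives
\begin{equation}\label{divcurl}
\dv\dot u=\dot F/\nu-2\det\nabla u+e,\qquad\cl\dot u=\dot\omega+d\omega .
\end{equation}
On $\pO$ we have $\dot u\cdot n=-u_iu_j\partial_in_j$. Testing \eqref{eqs} with $\dot u$ gives
\[
\frac{\E'}2+B^2=\int\Big(\frac{mdF^2}{2\nu}+2F\det\nabla u-Fe-\frac\mu2d\omega^2\Big)+\int_\pO\Big(F\dot u\cdot n+\frac\mu3(\partial_\tau K)(u\cdot\tau)^3\Big).
\]
As $|F|/\nu\le|d|+CP$, the right side is bounded in absolute value by $C(\Xi\E^{1/2}+\G\E)\le C\sqrt\ell\,\E\G$. This proves \eqref{H1}. Every time $t$ is preceded, within distance $1$, by a time at which $\E\le C\Lambda$. Integrating \eqref{H1} from that time gives $\log\E\le C\ell R\Lambda\le CR^2$.

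For \eqref{H2}, let $\xi=(u_iu_j\partial_in_j)n$, so that $U=\dot u+\xi$ is tangent. We apply $\mathcal D$ to \eqref{eqs} and test with $U$:
\[
\frac12\ddt\int\rho|U|^2=-\int(\dot F\dv U+\mu\dot\omega\cl U)+\mu\int_\pO\dot\omega\,U\cdot\tau+\T(U;(F,\omega))+\int\rho\dot\xi\cdot U .
\]
On $\pO$, $\dot\omega=-KU\cdot\tau+O(|u|^2)$. We split $\omega=(\omega-\omega_K)+\omega_K$ and use Lemma \ref{wente}, \eqref{W14} and $|\dot\xi|\le C(|u||\dot u|+|u|^3)$. The last three terms are then at most $C\|U\|_{H^1}(\sqrt{\ell\E}\,\G+R\E^{3/2})$.

In the first integral we insert \eqref{divcurl}. By the choice of $\Lambda$, and since $\nu d^4\le C(F^2+P^2)d^2$,
\[
\int\nu(e^2+|\nabla\xi|^2)+\|\xi\|_2^2+\|\nabla u\|_4^4\le C\ell\E\G^2 .
\]
The determinant is integrated by parts in time. As $\mathcal D\det\nabla u=\operatorname{cof}\nabla u:\nabla\dot u$,
\[
\int\dot F\det\nabla u=\ddt\int F\det\nabla u+O(\Xi\|\nabla\dot u\|_2).
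\]
Finally, \eqref{coer} and \eqref{divcurl} give
\[
\|U\|_{H^1}^2+\|\dot u\|_{H^1}^2\le C\int(\dot F^2/\nu+\dot\omega^2+\rho|U|^2)+C\ell\E\G^2 .
\]
Set $\M=\int\rho|U|^2-4\int F\det\nabla u+C_2\ell R\E^2$. Since $|\int F\det\nabla u|\le C\sqrt\ell\,\E\G$, we have $\M\asymp B^2+\ell R\E^2$ for $C_2$ large. Young's inequality and \eqref{H1} now give \eqref{H2}.
\end{proof}

\subsection{Extra integrability of the velocity}
The following argument is adapted from \cite{HL,FJL}.

\begin{lemma}\label{extra}
Let $\delta=c_1\nu(R)^{-1/2}\le1$ with $c_1$ small. Every tangent $v$ satisfies
\begin{equation}\label{accr}
\mathfrak a(v,|v|^\delta v)\ge c\int|v|^\delta(|\nabla v|^2+|v|^2)-C\int\rho|v|^{2+\delta}.
\end{equation}
Moreover $\int\rho|u|^{2+\delta}\le R^C$ on $[0,T]$.
\end{lemma}
\begin{proof}
By Young's inequality,
\[
\mathfrak a(v,|v|^\delta v)\ge\frac\mu2\int|v|^\delta\big((\dv v)^2+(\cl v)^2\big)-C\delta^2\nu(R)\int|v|^\delta|\nabla v|^2 .
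\]
Applying \eqref{coer} to $|v|^{\delta/2}v$ gives \eqref{accr}. Now test \eqref{eqs} with $|u|^\delta u$. The boundary term has a good sign, and the pressure term is at most $CR^\gamma\int|u|^\delta|\nabla u|$. Hence
\[
\ddt\int\rho|u|^{2+\delta}\le C\int\rho|u|^{2+\delta}+CR^{3\gamma}.
\]
We integrate from a time within distance $1$ at which $\E\le C\Lambda$.
\end{proof}

\section{Commutator estimates along particle paths}\label{S5}
Fix a particle path, $X'(t)=u(X(t),t)$, in $\overline\Om$. This section proves the key estimate of the paper.

\begin{lemma}\label{key}
There is an absolutely continuous function $\psi$ on $[0,T]$ such that
\begin{equation}\label{psib}
|\psi|\le CR^{1/2}\nu(R)^{1/4}\ell^{3/2}
\end{equation}
and, for almost every $t$,
\begin{equation}\label{keyest}
|F(X(t),t)+\psi'(t)|\le C\ell^{1/2}(\log\ell)^2R\E+C(\log\ell)R^{1/2}B+\frac C{\ell^3}\Big(\frac{|\E'|}\E+\frac{\|\dot u\|_{H^1}}{\E^{1/2}}\Big).
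\end{equation}
\end{lemma}

\subsection{Spatial scales and viscous resolvents}
Write $\ip vz=\int\rho v\cdot z$, $|v|_\rho^2=\ip vv$ and $\|v\|_V^2=\mathfrak a(v,v)+|v|_\rho^2$. By \eqref{coer}, $\|v\|_{H^1}\le C\|v\|_V$ for tangent fields. For $j\ge0$ set
\[
r_j=2^{-j}R^{-1/2},\qquad\kappa_j=\ell^64^j=\frac{\ell^6}{Rr_j^2}.
\]
Fix a smooth $\zeta\ge0$ supported in the unit disc, with $\zeta=1$ near $0$. Let $g_j(y)$ be the function $\zeta((y-X)/r_j)$ divided by its integral over $\Om$. Put $\eta_j=g_{j+1}-g_j$. Let $\phi_j$ be the tangent gradient field with $\dv\phi_j=\eta_j$. Since $\int\eta_j=0$, Lemma \ref{known}\,d) gives
\begin{equation}\label{phi}
|\phi_j(y)|\le\frac{Cr_j}{(r_j+|y-X|)^2},\qquad\text{hence}\qquad\Big|\sum_{j\in I}\phi_j\Big|_\rho^2\le CR|I|
\end{equation}
for every interval of indices $I$.

At each time the form $\mathfrak a$, on tangent fields, defines a nonnegative self-adjoint operator $\mathcal L$ in $L^2(\rho\,\mathrm dx)$. Put $\RR_j=\kappa_j(\kappa_j+\mathcal L)^{-1}$ and
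\[
v_j=\RR_ju,\qquad w_j=u-v_j,\qquad z_j=\RR_j\phi_j,\qquad a_j=\kappa_j^{1/2}|w_j|_\rho,\qquad\psi_j=\ip{\phi_j}{w_j}=\ip{\phi_j-z_j}u .
\]
Let $\bG_j=(G_j,H_j)=(\nu\dv v_j,\cl v_j)$ and $\tilde\bG_j=(\tilde G_j,\tilde H_j)=(\nu\dv z_j,\cl z_j)$. The resolvent equations read
\begin{equation}\label{res}
\kappa_j\rho(v_j-u)=\nabla G_j+\mu\nabla^\perp H_j,\qquad\kappa_j\rho(z_j-\phi_j)=\nabla\tilde G_j+\mu\nabla^\perp\tilde H_j,
\end{equation}
where $v_j,z_j$ are tangent and $H_j=\tilde H_j=0$ on $\pO$. The spectral theorem and \eqref{energy} give
\begin{equation}\label{spec}
\begin{gathered}
\|v_j\|_V^2+\|w_j\|_V^2+\sum_{i\ge0}a_i^2\le C\E,\qquad\|v_j\|_V+a_j\le C\kappa_j^{1/2},\\
|z_j|_\rho\le CR^{1/2},\qquad\|z_j\|_V\le C(R\kappa_j)^{1/2}.
\end{gathered}
\end{equation}
By \eqref{res},
\begin{equation}\label{gradG}
\|\nabla\bG_j\|_2\le C(R\kappa_j)^{1/2}a_j,\qquad\|\nabla\tilde\bG_j\|_2\le CR\kappa_j .
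\end{equation}

The multipliers $\kappa_j/(\kappa_j+s)$ increase with $j$ and lie in $[0,1]$. Given an interval $I$ with first index $i_0$, put $y_{i_0}=\RR_{i_0}f$ and $y_i=(\RR_i-\RR_{i-1})f$ for $i>i_0$. These vectors satisfy the hypothesis of Lemma \ref{RM} with $q_i=\ip{y_i}f$, and $\sum q_i\le|f|_\rho^2$. The same is true for the inner product of $V$. Since $\ip{z_j}f=\sum_{i\le j}\ip{\phi_j}{y_i}$, Lemma \ref{RM} and \eqref{phi} yield
\begin{equation}\label{orth}
\Big|\sum_{j\in I}(\phi_j-z_j)\Big|_\rho\le C(R|I|)^{1/2}\log(2|I|).
\end{equation}

\begin{lemma}\label{sup}
If $4^j\le4R\E$, then
\[
\|\bG_j\|_\infty\le C(\ell R\kappa_j)^{1/2}(a_j+R^{-1}\E^{1/2}),\qquad\|\tilde\bG_j\|_\infty\le C\ell^{1/2}R\kappa_j .
\]
\end{lemma}
\begin{proof}
We omit the index $j$. Lemma \ref{hoff} gives $\log\kappa\le CR^2$. Suppose that $\|f\|_{H^1}+\kappa^{1/2}|f|_\rho\le\beta$. Interpolating $L^4$ between $L^2$ and $L^p$, with $p=4+\log\kappa$, and using \eqref{GN}, we get $\|\rho f\|_4\le R^C\beta\kappa^{-1/4}$. We apply this to $w$ and to $z$, and note that $\|\rho\phi\|_4\le R^C\kappa^{1/4}$. By \eqref{res} and \eqref{spec}, for a fixed $m$,
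\[
\|\bG\|_2\le R^m\beta\kappa^{-1/2},\qquad\|\nabla\bG\|_4\le R^m\beta\kappa^{1/4},\qquad\beta=(\kappa\E)^{1/2}.
\]
The same bounds hold for $\tilde\bG$ with $\beta=\kappa$. Also $\|\bG\|_2\le C\|\nabla\bG\|_2$, because $\int G/\nu=0$, $\int1/\nu\ge c$ and $H|_\pO=0$; likewise for $\tilde\bG$. Now use \eqref{BW} with
\[
s_0=\min\{1,R^{m+1}\kappa^{-1/2}\},\qquad s_1=R^{-2m-2}\kappa^{-1/2}.
\]
It gives $\|\bG\|_\infty\le C(\ell^{1/2}\|\nabla\bG\|_2+\beta/R)$, and the same for $\tilde\bG$. The lemma follows from \eqref{gradG}.
\end{proof}

\subsection{The commutator identity}
\begin{lemma}\label{ident}
With $m=1+\rho\lambda'/\nu$, we have $\psi_j'=\ip{\phi_j}{\dot u}-\ip{z_j}{\dot u}-\mathcal N_j+\mathcal C_j$, where
\begin{align*}
\kappa_j\mathcal N_j&=\T(v_j;\tilde\bG_j)+\T(z_j;\bG_j)+\int d\Big(\frac m\nu G_j\tilde G_j+\mu H_j\tilde H_j\Big),\\
\kappa_j\mathcal C_j&=\T(\phi_j;\bG_j)+\int G_j\,\mathcal D\eta_j .
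\end{align*}
\end{lemma}
\begin{proof}
We omit $j$. Applying $\mathcal D$ to the first equation of \eqref{res} gives
\begin{equation}\label{dres}
\kappa\rho(\dot v-\dot u)=\nabla\dot G+\mu\nabla^\perp\dot H+M\nabla G+\mu(M\nabla H)^\perp,\qquad\dot H|_\pO=0 .
\end{equation}
By \eqref{res}, $\kappa\psi_j=\int\eta G$. We differentiate this and test \eqref{dres} with $\phi$, to obtain
\[
\psi_j'=\ip\phi{\dot u}-\ip\phi{\dot v}+\mathcal C .
\]
Next test \eqref{dres} with $z$, test the second equation of \eqref{res} with $\dot v$, and subtract:
\[
\kappa\big(\ip\phi{\dot v}-\ip z{\dot u}\big)=\int\tilde G\Big(\dv\dot v-\frac{\dot G}\nu\Big)+\mu\int\tilde H(\cl\dot v-\dot H)-\int_\pO\tilde G\,\dot v\cdot n+\T(z;\bG).
\]
Here $M^Tv=dv-v\cdot\nabla u$, and
\[
\dv\dot v-\dot G/\nu=m\,d\,G/\nu-\dv(M^Tv),\qquad\cl\dot v-\dot H=dH+\dv(M^Tv^\perp).
\]
Since $u$ and $v$ are both tangent, $\dot v\cdot n=-(M^Tv)\cdot n$ on $\pO$. Hence the boundary terms cancel after an integration by parts, and the right side equals $\kappa\mathcal N$.
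\end{proof}

\subsection{Proof of Lemma \ref{key}}
Let $J_*(t)=\log_4(R\E(t))$, and define
\[
\psi=\sum_{j\ge0}\min\{1,(J_*-j)_+\}\,\psi_j .
\]
At each time, $\psi$ is a convex combination of two sums $\sum_{j<J}\psi_j$ with $|J-J_*|\le1$.

\textit{Step 1. The size of $\psi$.} Test the first equation of \eqref{res} with $|v_j|^\delta v_j$. Since $\kappa_j\ge\ell^6$ is large, Lemma \ref{extra} gives $\int\rho|v_j|^{2+\delta}\le R^C$. By H\"older's inequality and \eqref{phi}, $|\psi_j|\le R^C2^{-j\delta/3}$. So the indices $j\ge J_0=C\ell/\delta$ contribute at most $1$. By \eqref{orth} and \eqref{energy}, the others contribute at most $C(RJ_0)^{1/2}\log J_0$. This proves \eqref{psib}.

\textit{Step 2. Reduction.} The time derivative of the weights produces the term $J_*'\psi_j$, for one index with $|j-J_*|\le1$. For this index $|\psi_j|\le C(R\E/\kappa_j)^{1/2}\le C\ell^{-3}$. This accounts for the term $|\E'|/\E$ in \eqref{keyest}. It remains to bound $F(X)+\sum_{j<J}\psi_j'$ at a fixed time, where
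\[
|J-J_*|\le1,\qquad r_J\asymp(R\E^{1/2})^{-1}.
\]
We have $F(X)=\int g_0F-\sum_{j\ge0}\int\phi_j\cdot\nabla F$. By \eqref{eqs} and Lemma \ref{ident},
\begin{equation}\label{split}
\begin{aligned}
F(X)+\sum_{j<J}\psi_j'={}&\int g_0F+\mu\sum_{j\ge0}\int\phi_j\cdot\nabla^\perp\omega_K-\sum_{j\ge J}\ip{\phi_j}{\dot u}\\
&-\sum_{j<J}\big(\ip{z_j}{\dot u}-\mathcal C_j+\mathcal N_j\big).
\end{aligned}
\end{equation}
By \eqref{basic}, the first term is at most $CR\E$. Since $\sum\|\phi_j\|_{4/3}\le C$, \eqref{W14} bounds the second by $C(R\E+\G)$.

Call $j$ \emph{active} if $J-3\ell\le j<J$. There are at most $3\ell$ active indices. For the others, \eqref{spec} and $\kappa_j^{1/2}\le C\ell^32^{j-J}(R\E)^{1/2}$ give
\begin{equation}\label{inactive}
\sum_{j<J-3\ell}(J-j)\big(a_j+\|v_j\|_V\big)\le CR^{-1}\E^{1/2}.
\end{equation}

\textit{Step 3. The fine scales.} By \eqref{phi},
\[
\sum_{j\ge J}|\phi_j(y)|\le C\min\{|y-X|^{-1},\,r_J|y-X|^{-2}\}.
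\]
Let $D$ be the disc about $X$ of radius $r=\ell^{-3}r_J$. By the Cauchy--Schwarz inequality, $\Om\setminus D$ contributes at most $C(R\log\ell)^{1/2}B$ to the third term of \eqref{split}.

Let $\bar a$ be the mean over $D$ of an $H^1$ extension of $\dot u$, and let $m_D=\int_{D\cap\Om}\rho$. Poincar\'e's inequality gives $|\bar a|m_D^{1/2}\le B+CR^{1/2}r\|\dot u\|_{H^1}$. Since $\rho\le R$, we also have $\int_{D\cap\Om}\rho|y-X|^{-1}\le C(Rm_D)^{1/2}$. Splitting $\dot u=(\dot u-\bar a)+\bar a$, we find
\[
\int_{D\cap\Om}\frac{\rho|\dot u|}{|y-X|}\le CRr\|\dot u\|_{H^1}+CR^{1/2}B\le\frac{C\|\dot u\|_{H^1}}{\ell^3\E^{1/2}}+CR^{1/2}B .
\]

\textit{Step 4. The linear terms.} By \eqref{eqs}, $|\ip{z_j}{\dot u}|\le C\E^{1/2}\|z_j\|_V$. With \eqref{spec} this gives
\[
|\ip{z_j}{\dot u}|\le C\min\{\ell^32^{j-J}R\E,\ R^{1/2}B\}.
\]
The sum over $j<J$ is at most $CR\E+C(\log\ell)R^{1/2}B$.

\textit{Step 5. The terms $\mathcal C_j$.} Let $D_j$ be the disc about $X$ of radius $r_j$, and put
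\[
o_j=\E^{1/2}+r_j^{-1}\|u-u(X)\|_{L^2(D_j\cap\Om)} .
\]
The function $\mathcal D\eta_j$ is supported in $D_j$, has integral zero, and satisfies $\|\mathcal D\eta_j\|_2\le Cr_j^{-2}o_j$. We use Poincar\'e's inequality for $G_j$ on $D_j$, the bound $|\phi_j|\le Cr_j^{-1}$, and \eqref{gradG}. They give
\[
|\mathcal C_j|\le C\kappa_j^{-1}r_j^{-1}o_j\|\nabla\bG_j\|_2\le CR\ell^{-3}o_ja_j .
\]
Compare the means of $u$ on successive discs $D_j,\dots,D_J$, and use Morrey's inequality on $D_J$. With \eqref{W14} we obtain
\[
o_j\le C(J-j)\E^{1/2}+Cr_J^{1/2}\|u\|_{W^{1,4}}\le C(J-j)\big(\E^{1/2}+\ell^{1/4}(\G/R)^{1/2}\big).
\]
By \eqref{spec} and \eqref{inactive}, $\sum_{j<J}(J-j)a_j\le C\ell^{3/2}\E^{1/2}$. Therefore $\sum_{j<J}|\mathcal C_j|\le C(R\E+\G)$.

\textit{Step 6. The terms $\T$ in $\mathcal N_j$.} Lemma \ref{wente}, \eqref{spec} and \eqref{gradG} give
\[
\kappa_j^{-1}|\T(z_j;\bG_j)|\le CR\E^{1/2}a_j,\qquad\kappa_j^{-1}|\T(v_j;\tilde\bG_j)|\le CR\E^{1/2}\|v_j\|_V .
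\]
By \eqref{inactive}, the inactive indices contribute at most $C\E$. The first expression, summed over the active indices, is at most $C\ell^{1/2}R\E$.

For the second, put $x_j=\tilde\bG_j/\kappa_j$. By \eqref{res} and \eqref{orth}, every interval $I$ of active indices satisfies
\[
\Big\|\nabla\sum_{j\in I}x_j\Big\|_2^2\le CR^2|I|(\log\ell)^2 .
\]
Write $v_j=\sum_{i\le j}y_i$ as before \eqref{orth}, with $f=u$ and the inner product of $V$. Lemmas \ref{wente} and \ref{RM} then yield
\[
\Big|\sum_{j\text{ active}}\T(v_j;x_j)\Big|\le C\ell^{1/2}(\log\ell)^2R\E .
\]

\textit{Step 7. The cubic terms in $\mathcal N_j$.} Put $h_j=\kappa_j^{-1}(|G_j\tilde G_j|/\nu+|H_j\tilde H_j|)$. The remaining terms are at most $C\E^{1/2}\|\sum_{j<J}h_j\|_2$. By Lemma \ref{sup} and \eqref{spec},
\begin{gather*}
\|h_j\|_2\le C\ell^{1/2}R\min\{\|v_j\|_V,\ a_j+R^{-1}\E^{1/2}\},\\
\|h_j\|_1\le C(R\E/\kappa_j)^{1/2},\qquad\|h_j\|_\infty\le C\ell R^{3/2}(\kappa_j\E)^{1/2}.
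\end{gather*}
By \eqref{inactive}, the inactive indices contribute at most $C\ell^{1/2}\E$. For active $i,j$, the $L^1$ and $L^\infty$ bounds give $\int h_ih_j\le C\ell R^2\E\,2^{-|i-j|}$. We use this when $|i-j|>\log_2\ell$, and the $L^2$ bound otherwise. Then
\[
\Big\|\sum_{j\text{ active}}h_j\Big\|_2^2\le C\log\ell\sum_{j\text{ active}}\|h_j\|_2^2+C\ell R^2\E\le C\ell(\log\ell)R^2\E .
\]
So the cubic terms are at most $C(\ell\log\ell)^{1/2}R\E$. Since $\G\le R^{1/2}B+\E$, Steps 2--7 prove \eqref{keyest}.\hfill$\Box$

\section{Proof of Theorem \ref{T2}}\label{S6}
\textit{Step 1. Consequences of a density bound.} Suppose that a regular solution satisfies $\rho\le R$ on $[0,T]$. By \eqref{energy}, Lemma \ref{hoff} and Gr\"onwall's inequality on intervals of bounded length,
\begin{equation}\label{bdd}
\E(t)+\min\{1,t\}B^2(t)+\int_{(t-1)_+}^t\big(B^2+\min\{1,s\}\|\dot u\|_{H^1}^2\big)\,\mathrm ds\le C_R .
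\end{equation}
For $q>2$ and $2/(q+1)<\vartheta<2/q$, interpolation gives $\|\rho\dot u\|_q\le C_RB^\vartheta\|\dot u\|_{H^1}^{1-\vartheta}$. Hence
\begin{equation}\label{Lq}
\int_0^T\|\rho\dot u\|_q^{1+1/q}\dt\le C_{R,q}(1+T).
\end{equation}
Fix a large constant $R_0\ge2\|\rho_0\|_\infty$. As long as $\rho\le R_0$ and $t\le1$, \eqref{Lq} with $q=4$ gives $\int_0^t\|F\|_\infty\le Ct^{1/5}$. By \eqref{eqs}, the density therefore stays below $R_0$ up to a time $T_0\ge c$.

\textit{Step 2. The cost of doubling the density.} Let $R\ge2R_0$ be large, and let $T$ be the first time at which $\varrho=R$. Choose a particle path with $\rho(X(T),T)=R$. Let $s\ge T_0$ be the last time before $T$ at which its density equals $R/2$. Put
\[
Z=\Lambda+\int_0^T\varrho A^2\dt+R\Lambda(T-s).
\]
Choose $s_1\in[s-2/R,s-1/R]$ with $\E(s_1)\le CR$. Then $\int_{s_1}^T\varrho\E\dt\le CZ$, and \eqref{H1} gives
\[
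\sup_{[s_1,T]}\log\E+\int_{s_1}^T\frac{B^2+|\E'|}\E\dt\le C\ell Z .
\]
Since $\varrho\ge R/2$ on $[s,T]$, we deduce
\[
\int_s^TR\E\dt\le CZ,\qquad\int_s^TR^{1/2}B\dt\le C\ell^{1/2}Z .
\]
Next choose $s_2\in[s-1/R,s]$ with $B^2/\E\le CR\ell Z$, so that $\log\M(s_2)\le C\ell Z$. By \eqref{H2},
\[
\int_s^T\frac{\|\dot u\|_{H^1}}{\E^{1/2}}\dt\le\int_s^T\Big(\frac{\|\dot u\|_{H^1}^2}\M+\frac\M\E\Big)\dt\le C\ell(Z+R).
\]
We integrate the second equation of \eqref{eqs} along the path over $[s,T]$, and apply Lemma \ref{key}:
\[
c\,\nu(R)+(R/2)^\gamma(T-s)\le C\ell^{1/2}(\log\ell)^2Z+CR\ell^{-2}+CR^{1/2}\nu(R)^{1/4}\ell^{3/2}.
\]
Recall that $\Lambda\le CR^\sigma$ with $\sigma<\min\{\gamma-1,1\}$, and that $\nu(R)\ge c_0R\ell^{-\alpha}$. For large $R$, every term on the right is absorbed except the one containing $A$. Thus
\begin{equation}\label{cost}
\nu(R)\le C\ell^{1/2}(\log\ell)^2\int_0^T\varrho A^2\dt .
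\end{equation}

\textit{Step 3. Summation.} As in \cite{FJLL2}, we add up the costs of successive levels. Suppose that $\varrho$ reaches $2^{j_1}$, and let $T_j$ be the first time at which $\varrho=2^j$. On $[0,T_j]$ we have $2^j\ge\varrho$. So \eqref{H}, \eqref{cost} and \eqref{energy} give, for a fixed $j_0$,
\[
\sum_{j=j_0}^{j_1}\frac c{j^{\alpha+1/2}(\log j)^2}\le\sum_{j=j_0}^{j_1}2^{-j}\int_0^{T_j}\varrho A^2\dt\le2\int_0^{T_{j_1}}A^2\dt\le C .
\]
The series diverges because $\alpha<1/2$, so $j_1\le C$. With \eqref{bdd} this proves \eqref{unif} for regular solutions.

\textit{Step 4. Higher regularity and vacuum.} The rest is standard and uses only a bound for $\lambda'$ on $[0,\mathbf C]$. We have $\nu\nabla d=\nabla F+\nabla P-d\nabla\nu$, and $\|F\|_{W^{1,q}}+\|\omega\|_{W^{1,q}}\le Cf$ with $f=1+\|\rho\dot u\|_q$. Hence
\[
\ddt\|\nabla\rho\|_q\le C(1+\|\nabla u\|_\infty)\|\nabla\rho\|_q+Cf,\qquad\|u\|_{W^{2,q}}\le Cf(1+\|\nabla\rho\|_q).
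\]
The Beale--Kato--Majda inequality for slip conditions \cite{CL} gives $\|\nabla u\|_\infty\le Cf\log(e+\|u\|_{W^{2,q}})$. By \eqref{Lq} and Gr\"onwall's inequality for $\log(e+\|\nabla\rho\|_q)$, the norm $\|\rho\|_{W^{1,q}}$ is bounded on finite intervals. Together with \eqref{bdd}, this bounds all the norms in \eqref{class}, independently of $\inf\rho_0$.

For a regular solution we may also take $q=4$. Then $\nabla u\in L^1_tL^\infty$ keeps $\rho$ positive, and $\|\nabla^2\rho\|_2$ satisfies a linear Gr\"onwall inequality. So regular solutions are global.

For general data, approximate $\rho_0$ in $W^{1,q}$ by smooth positive functions. Approximate $u_0$ in $H^1$ by $H^2$ fields that satisfy the boundary conditions. The bounds above are uniform, and the usual compactness argument \cite{HL,FJL} gives a solution satisfying \eqref{class}, \eqref{unif} and \eqref{bdd}. Finally, two strong solutions on $[0,T]$ have bounded densities. Both therefore solve the system with $\lambda$ modified to be superlinear at larger densities. For that system, uniqueness holds for every $K\ge0$ by \cite[Theorem 1.1 and the subsequent remarks]{FJLL1}.\hfill$\Box$

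\section{Proof of Theorem \ref{T3}}\label{S7}
By \eqref{unif} and \eqref{bdd}, the norms $\|F\|_{H^1}$ and $\|u\|_{W^{1,p}}$ are bounded for $t\ge1$. By \eqref{divcurl}, $|(A^2)'|\le C(1+\|\dot u\|_{H^1})$ for $t\ge1$. So $A^2$ is uniformly H\"older continuous with exponent $1/2$, and
\begin{equation}\label{A6}
A^6(t)\le C\int_t^{t+1}A^2\,\mathrm ds\longrightarrow0 .
\end{equation}
By interpolation, it suffices to prove convergence in $L^2\times H^1$.

If $K\not\equiv0$, put $h=0$. If $K\equiv0$, let $h(t)$ be the projection of $u$ onto $\HH$ in $L^2(\rho\,\mathrm dx)$. In both cases set
\[
v=u-h,\qquad\varsigma=\rho-\rho_h,\qquad S=\|\varsigma\|_2,\qquad\eta=\|h\|_2 .
\]
Lemma \ref{known} and the Hodge decomposition give $\|v\|_{H^1}\le CA$. When $K\equiv0$, every $e\in\HH$ satisfies $\ip{\dot u}e=0$. Differentiating $\ip ve=0$, we find
\begin{equation}\label{ht}
\int\rho\big(h_t+\tfrac12\nabla|h|^2+v\cdot\nabla h\big)\cdot e=\int\rho v\cdot(u\cdot\nabla e).
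\end{equation}
Since $\rho_h$ is a function of $|h|^2$, we have $\int\rho_he\cdot\nabla|h|^2=0$. Hence
\begin{equation}\label{ht2}
\|h_t\|_2\le C(\eta^2S+\eta A+A^2).
\end{equation}
The density $\rho_h$ minimizes $\int(\frac12\rho|h|^2+\Pi(\rho)-\Pi(\hat\rho))$ among densities with mean $\hat\rho$. We denote the minimum by $E_*(h)$.

\textit{Step 1. Convergence when $K\equiv0$.} In $P=\nu d-F$, the first term tends to zero in $L^2$ and the second is bounded in $H^1$. Also $\rho_t$ is bounded in $(H^1)'$, and $h_t$ is bounded. So for any $t_n\to\infty$, a subsequence of $(\rho,h)(t_n+\cdot)$ converges in $L^2\times\HH$, locally uniformly in time. The limit satisfies the hypotheses of Lemma \ref{rigid}\,b). It is therefore a steady state $(\rho_{h_*},h_*)$, and $E_*(h_*)=\lim E(t)$.

If $\Om$ is not a concentric annulus, then $h_*=0$, so $E\to0$. On the annulus, $\HH$ is a line, and $E_*$ is strictly increasing in $\|h\|_2$. Thus $h_*$ takes at most two values, and the continuity of $h(t)$ selects one. This proves b).

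\textit{Step 2. Dissipation of $\varsigma$.} From now on, either $K\not\equiv0$, or we are in case c) and $E$ is small. Then $\rho_h=\hat\rho+O(\eta^2)$ is smooth and positive, and
\[
E-E_*(h)\asymp|v|_\rho^2+S^2,\qquad E\asymp|v|_\rho^2+S^2+\eta^2 .
\]
Let $\Delta\chi=\varsigma$ with $\partial_n\chi=0$, and put $I_1=\ip v{\nabla\chi}$. We have
\begin{align*}
\rho\dot v&=\nabla(\nu d)+\mu\nabla^\perp\omega-\nabla(P-\rho_h^\gamma)-\tfrac12\varsigma\nabla|h|^2-\rho(h_t+v\cdot\nabla h),\\
\varsigma_t&=-\dv(\rho v+\varsigma h)-h\cdot\nabla\rho_h-\partial_t\rho_h .
\end{align*}
The second equation gives $\|\nabla\chi_t\|_2\le C(A+\eta S+\eta^3)$. Since $\int(P-\rho_h^\gamma)\varsigma\ge cS^2$, \eqref{ht2} yields
\begin{equation}\label{I1}
I_1'\ge cS^2-CA^2-C\eta^6 .
\end{equation}
If $K\not\equiv0$, then $\eta=0$. For small $\varepsilon$, $E-\varepsilon I_1\asymp E$ and $(E-\varepsilon I_1)'\le-cE$. With \eqref{A6} this proves a).

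\textit{Step 3. Dissipation of $h$.} Put $f_h=h\cdot\nabla|h|^2$ and $I_2=\int\rho f_h=\int\varsigma f_h$. By Lemma \ref{rigid}\,a) and homogeneity, $\|f_h\|_2^2\ge c\eta^6$. Moreover
\[
I_2'=\int\rho_hh\cdot\nabla f_h+\int(\varsigma h+\rho v)\cdot\nabla f_h+\int\rho\,\partial_tf_h,\qquad\int\rho_hh\cdot\nabla f_h=\int\frac{f_h^2}{2\Pi''(\rho_h)} .
\]
With \eqref{ht2} this gives
\[
I_2'\ge c\eta^6-CA^2-C\eta^2S^2 .
\]
Take $\varepsilon_2$ small, then $\varepsilon_1\ll\varepsilon_2$, and then $E$ small enough. The functional $\Phi=E-\varepsilon_1I_1-\varepsilon_2I_2$ is comparable to $E$, and
\[
\Phi'\le-c(A^2+S^2+\eta^6)\le-c\Phi^3 .
\]
Hence $E\le Ct^{-1/2}$.

\textit{Step 4. The fast energy and sharpness.} Take $e=h$ in \eqref{ht}. As $\nabla h$ is symmetric, the terms linear in $v$ cancel, so $|\ip h{h_t}|\le C(\eta^3S+\eta A^2)$. Since $E_*(h)'=\int\rho_hh\cdot h_t$, \eqref{ht2} gives
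\[
|E_*(h)'|\le C\eta^3S+C\eta(A^2+S^2).
\]
For small $\varepsilon$, put $Y=E-E_*(h)-\varepsilon I_1\asymp|v|_\rho^2+S^2$. By \eqref{I1}, when $E$ is small,
\begin{equation}\label{Y}
Y'+c_2(A^2+Y)\le CE^3 .
\end{equation}
Therefore $Y+\int_t^{t+1}A^2\le Ct^{-3/2}$, and $A\le Ct^{-1/4}$ by \eqref{A6}. This proves \eqref{alg}.

Finally let $W=E-Y/c_2$. By \eqref{Y} and $E'=-A^2$,
\[
W'\ge Y-CE^3\ge-CW_+^3,
\]
because $E\le W_++Y/c_2$ and $Y$ is small. There are two cases.

If $W\le0$ for all large $t$, then $E\le Y/c_2$. By \eqref{Y}, $Y$ and $E$ decay exponentially, and \eqref{exp} follows from \eqref{A6}.

If $W>0$ at one time at which $E$ is small, then $E\ge W\ge ct^{-1/2}$ for large $t$. Since $Y\le Ct^{-3/2}$, we get $\|u\|_2\ge c\eta\ge ct^{-1/4}$.

The differential inequalities of Steps 2--4 use only \eqref{unif} and the smallness of $E$. For $\rho_0=\hat\rho$ and small $u_0\in\HH\setminus\{0\}$ they therefore hold from $t=0$, with constants independent of $u_0$. For these data $E(0)\asymp\|u_0\|_2^2$ and $Y(0)\le C\|u_0\|_2^4$, so $W(0)>0$. This completes the proof of c).\hfill$\Box$

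\end{document}
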